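\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}[section]
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE Regular quantizations of Hermitian vector bundles\\[4pt] and of complete K\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\quad We consider K\"ahler manifolds whose Bergman functions are constant for all large tensor powers. First, for the Calabi ansatz on an arbitrary Hermitian holomorphic vector bundle, we show that regularity forces the fibres to be complex space forms, with no hypothesis on the base and no completeness assumption. This extends Feng's criterion and gives a classification over complete Riemann surfaces. Second, with no ansatz, we prove that a complete regular manifold is simply connected and that a compact one is rational. Finally, compact regular surfaces and compact regular K\"ahler--Einstein threefolds are homogeneous.

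\section{Introduction and main results}

Write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Let $L$ be a Hermitian holomorphic line bundle over a connected K\"ahler manifold $(M,g)$ of dimension $n$, whose curvature is the K\"ahler form $\omega$, and put $dV=\omega^n/n!$. Let $\mathcal H_m$ be the space of square integrable holomorphic sections of $L^m$. The Bergman function is $\epsilon_{mg}=\sum|s_j|^2$, summed over an orthonormal basis of $\mathcal H_m$. The quantization $L$ is \emph{regular} if $\epsilon_{mg}$ is a positive constant $c_m$ for every $m\ge m_0$. On a compact manifold $\epsilon_{mg}\sim m^n+a_1m^{n-1}+a_2m^{n-2}+\cdots$, where
\begin{equation}\label{a12}
a_1=\tfrac12k_g,\qquad a_2=\tfrac13\triangle k_g+\tfrac1{24}|R_g|^2-\tfrac16|\Ric_g|^2+\tfrac18k_g^2
\end{equation}
and $k_g$ is the scalar curvature.

The notion is due to Cahen--Gutt--Rawnsley \cite{CGR}, who showed that compact simply connected homogeneous manifolds are regular. Cannas Aghedu--Loi \cite{CL} ask whether a complete regular manifold must be homogeneous and simply connected. Homogeneity fails for non-compact manifolds \cite{BFT,CL}, and the compact case is listed as open in \cite{CL}. On a related problem, Caib\u ar--Loi \cite{CaL} recently proved that compact projectively induced K\"ahler--Einstein surfaces are homogeneous.

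The work closest to ours is Feng \cite{Feng}. Let $(L_0,h_0)$ be a quantization of $(M_0,g_0)$, with K\"ahler form $\omega_0$. Feng's main theorem determines the regular metrics of Calabi type on $L_0^{*\oplus r}$ and on its ball subbundle. It assumes that the fibres are complete and that $M_0$ has a contractible dense open subset with analytic complement. His second theorem treats $L_0^{\oplus r}$ over compact bases with such a subset, assumed Fano in dimension greater than one.

We allow any Hermitian holomorphic vector bundle $\pi:(E,h)\to M_0$ of rank $r$ over any connected $M_0$ of dimension $d$. Put $n=d+r$, $\rho(v)=h(v,v)$ and
$$M=\{v\in E:\rho(v)<T\},\qquad L=\pi^*L_0,\qquad h_F=e^{-F(\rho)}\pi^*h_0 .$$
Here $0<T\le\infty$, $F$ is smooth on $[0,T)$, $F(0)=0$, and $\pi^*\omega_0+dd^cF(\rho)$ is the form of a K\"ahler metric $g_F$. After multiplying $h$ by a constant, $F'(0)=1$. For $A\in\mathbb R$ set
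$$F_A(\rho)=-\frac1A\log(1-A\rho),\quad F_0(\rho)=\rho,\qquad T_A=\begin{cases}1/A,&A>0,\\ \infty,&A\le0.\end{cases}$$

\begin{Theorem}\label{T1}
If $(L,h_F)$ is regular, then $F=F_A$ and $T=T_A$ for some $A\in\mathbb R$. If $A<0$, then $1/A$ is an integer.
\end{Theorem}

So each fibre is a whole complex hyperbolic space, a whole Euclidean space, or a whole affine chart of $\CP^r$.

Next suppose that the Chern curvature has the form
\begin{equation}\label{Lam}
\tfrac{\sqrt{-1}}{2\pi}\Theta(E,h)=-\omega_0\otimes\Lambda,\qquad \Lambda\not\equiv0,
\end{equation}
for a Hermitian endomorphism $\Lambda$. When $d=1$ this holds for every non-flat bundle. The bundles of \cite{Feng} have $\Lambda=\pm I$. View $S^kE^*$ as polynomials on the fibres and let $(\Lambda_k\sigma)(v)=d\sigma_v(\Lambda v)$. Let $\mathcal B_{m,k}=\sum s_j\otimes s_j^*$ be the Bergman kernel of $L_0^m\otimes S^kE^*$ on the diagonal of $M_0$.

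\begin{Theorem}\label{T2}
Assume \eqref{Lam}, $F=F_A$ and $T=T_A$.

$(\mathrm I)$ For $A\ge0$, $(L,h_F)$ is regular if and only if the following two conditions hold.

$(\mathrm i)$ $\Lambda$ is parallel, and $\Lambda^2=A\Lambda$ if $d>1$.

$(\mathrm{ii})$ For each large $m$ there is $C_m>0$ with $\mathcal B_{m,k}=C_mP(m+\Lambda_k)$ for all $k\ge0$, where $r_0=\dim\ker\Lambda$ and
$$P(\alpha)=\alpha+\tr\Lambda-nA\quad(d=1),\qquad P(\alpha)=\prod_{j=1}^d\bigl(\alpha-(r_0+j)A\bigr)\quad(d>1).$$
In that case $\epsilon_{mg_F}=C_m\prod_{j=1}^n(m-jA)$.

$(\mathrm{II})$ If $A<0$ and $(L,h_F)$ is regular, then $\Lambda$ is parallel and $\Lambda^2=A\Lambda$. If moreover $M_0$ is compact, then $M_0=\CP^d$, $E=\mathcal O(1)^{\oplus r}$, and $M=\CP^n\setminus\CP^{r-1}$ with a multiple of the Fubini--Study metric.
\end{Theorem}

For $E=L_0^{*\oplus r}$, case (II) cannot occur and (ii) reads $\epsilon_{mg_0}=CP(m)$. Here $C=\lim m^{-d}\epsilon_{mg_0}$, which is $1$ whenever the Bergman expansion holds on $M_0$. This is Feng's main theorem without its auxiliary hypotheses. Part (II) identifies the base and the metric in his second theorem without the Fano hypothesis.

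The next two theorems need no bundle structure. Let $D_p$ be Calabi's diastasis \cite{Cal} centred at $p$. On a regular manifold it is defined on the complement $U_p$ of a possibly empty divisor (Section 2).

\begin{Theorem}\label{T3}
Let $(M,g)$ be complete and admit a regular quantization. For every $p\in M$, the function $D_p$ is an exhaustion of $U_p$ whose only critical point is $p$. Hence $U_p$ is Stein and diffeomorphic to $\mathbb R^{2n}$, and $M$ is simply connected.
\end{Theorem}

\begin{Theorem}\label{T4}
Let $(M,g)$ be compact and admit a regular quantization.

$(\mathrm I)$ The Bochner coordinates at any point $p$ extend to a birational morphism $\beta_p:U_p\to\mathbb C^n$. In particular $M$ is rational.

$(\mathrm{II})$ If $g$ is Einstein, which is automatic when $b_2(M)=1$, then every $\beta_p$ is an isomorphism and $M$ is a Fano manifold with big tangent bundle.

$(\mathrm{III})$ If $n=2$, or if $n=3$ and $g$ is Einstein, then $(M,g)$ is homogeneous.
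\end{Theorem}

\begin{Corollary}\label{C}
Let $M_0$ be a complete Riemann surface and $(E,h)$ any non-flat Hermitian holomorphic vector bundle. Then $(L,h_F)$ is regular if and only if

$(\mathrm i)$ $M_0$ is simply connected and $k_{g_0}$ is constant;

$(\mathrm{ii})$ $E$ is an orthogonal sum of line bundles with curvatures $-\lambda_j\omega_0$, $\lambda_j\in\mathbb R$;

$(\mathrm{iii})$ $F=F_A$ and $T=T_A$, where $(r+1)A=\sum\lambda_j-\frac12k_{g_0}$;

$(\mathrm{iv})$ either $A\ge0$ and all $\lambda_j\ge0$, or $\lambda_1=\dots=\lambda_r=A<0$.
\end{Corollary}

For instance, every $\bigoplus\mathcal O_{\CP^1}(-k_j)$ with $k_j\ge0$ not all zero occurs, for every $L_0=\mathcal O(l)$ with $l\geq1$. The case $k_1=\dots=k_r=l$ is in \cite{Feng}.

\begin{Remark}
We do not settle the compact homogeneity question beyond Theorem \ref{T4}. Nor do we list the regular bundles that violate \eqref{Lam}. Remark \ref{Ex} shows that non-flat ones exist for every $d>1$.
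\end{Remark}

Section 2 contains two general lemmas. Sections 3 to 7 prove the statements above in order. Sections 5 and 6 are independent of Sections 3 and 4.

\section{Regular quantizations and the diastasis}

In this section $L$ is any regular quantization, and $e^{-\Phi}$ is its metric in a local frame. For compact manifolds the first lemma goes back to \cite{CGR}.

\begin{Lemma}\label{L1}
There is a holomorphic section $K$ of $L\boxtimes\bar L$ on $M\times\bar M$, with $K(x,x)=e^{\Phi(x)}$, such that $c_mK^m$ is the reproducing kernel of $\mathcal H_m$ for all $m\ge m_0$.
\end{Lemma}

\begin{proof}
Let $c_mK_m$ be the reproducing kernel, so $K_m(x,x)=e^{m\Phi(x)}$. Put $K=K_{m_0+1}/K_{m_0}$. The identity $K^m=K_m$ holds on the diagonal, hence everywhere. So the meromorphic section $K$ is locally bounded, and therefore holomorphic.
\end{proof}

Put $e_p=K(\cdot,p)/\sqrt{K(p,p)}\in H^0(M,L)$ and $U_p=\{e_p\ne0\}$. The diastasis is $D_p=-\log|e_p|^2$. It satisfies $D_p(q)=D_q(p)\ge0$ by the Cauchy--Schwarz inequality, and $D_p=|z|^2+O(|z|^3)$ in normal coordinates at $p$. The reproducing property gives
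\begin{equation}\label{rep}
\int_M\frac{s}{e_p^m}\,e^{-mD_p}dV=\frac1{c_m}\,\frac{s}{e_p^m}(p)\quad(s\in\mathcal H_m),\qquad \int_Me^{-mD_p}dV=\frac1{c_m}.
\end{equation}
Let $\iota(p)$ be $(2m_0)^{-1/2}$ times the orthogonal projection of $\mathcal H_{m_0}$ onto $\mathbb Ce_p^{m_0}$. In the Hilbert--Schmidt norm,
\begin{equation}\label{dist}
\|\iota(p)-\iota(q)\|^2=\bigl(1-e^{-m_0D_p(q)}\bigr)/m_0 .
\end{equation}
Thus $\iota$ is an isometric immersion into a Hilbert space, for the Riemannian metric $\sum g_{i\bar j}dz^id\bar z^j$.

For compact manifolds the next lemma is due to Loi \cite{Loi}. On an arbitrary incomplete manifold the Bergman expansion is not available. We replace it by an argument on uniformly distributed measures in the spirit of \cite{Chr,KP}.

\begin{Lemma}\label{L2}
The functions $k_g$ and $|R_g|^2-4|\Ric_g|^2$ are constant, and $c_m=O(m^n)$.
\end{Lemma}

\begin{proof}
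By \eqref{rep}, the image of $e^{-m_0D_p}dV$ under $e^{-D_p}:M\to[0,1]$ has moments independent of $p$. So the measure $\nu=\iota_*dV$ gives the same mass $V(t)$ to all open balls $B(y,t)$ with $y\in\iota(M)$, and this mass is finite, provided $t$ is small.

Choose a relatively compact neighbourhood $W$ of $p$ such that $\iota$ is an embedding near $\overline W$. Let $\sigma=\iota_*(dV|_W)$. For compact $S\subset\iota(W)$, Fubini's theorem gives
$$V(t)\sigma(S)=\int\sigma(S\cap B(y,t))\,d\nu(y).$$
As $t\to0$ the integrand is at most $(1+o(1))t^{2n}/n!$, uniformly in $y$. It is asymptotic to this on the relative interior $S^\circ$, and it vanishes outside the $t$-neighbourhood of $S$. Hence all limit points of $n!\,t^{-2n}V(t)\sigma(S)$ lie in $[\nu(S^\circ),\nu(S)]$. Taking coordinate balls with $\nu(\partial S)=0$ shows that $\kappa=\lim n!\,t^{-2n}V(t)$ exists in $[1,\infty)$. Then $\nu\ge\kappa\sigma$, with equality of mass on these balls, so $\nu=\kappa\sigma$ on $\iota(W)$.

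Suppose that points $y_j\in\iota(M)\setminus\iota(\overline W)$ converge to $\iota(p)$. Let $x_j$ be a nearest point of $\iota(\overline W)$, at distance $t_j>0$. Then
$$V(2t_j)\ge\kappa\sigma(B(x_j,2t_j))+V(t_j),$$
and in the limit $2^{2n}\kappa\ge2^{2n}\kappa+\kappa$, which is absurd. So $\nu=\kappa\sigma$ near $\iota(p)$. Therefore $c_m^{-1}=\kappa\int_We^{-mD_p}dV$, up to an exponentially small error. For a real analytic metric and small $W$, Engli\v s \cite{En} proved
$$m^n\int_We^{-mD_p}dV=1-\frac{a_1(p)}m+\frac{a_1(p)^2-a_2(p)}{m^2}+O(m^{-3}),$$
with $a_1,a_2$ as in \eqref{a12}. Since $\kappa$ does not depend on $p$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $x=\rho F'(\rho)$ and $\varphi(x)=\rho\,dx/d\rho$. Then $\varphi(0)=0$ and $\varphi'(0)=1$.

\medskip\noindent\emph{Step 1: the curvature.} Away from the zero section, use coordinates $(z,w)$, where $z$ is a chart of the bundle $\mathbb P(E)$ of lines and $\log\rho=w+\bar w+\eta(z)$. Let $\gamma=dd^c\eta$. Let $g_x$ be the matrix of the K\"ahler form $\omega_0+x\gamma$ on $\mathbb P(E)$, and let $\nabla^x$, $R^x$, $k_x$ be its connection, curvature and scalar curvature. Put $Q(x,z)=\det g_x$.

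At a given $z$, adding a holomorphic function to $w$ makes $\eta_i=\eta_{ik}=0$. A linear change of $z$ makes all $g_x$ diagonal there, since the pencil contains a positive matrix. Let the index $0$ refer to $w$. The metric $g_F$ is then $g_x\oplus\varphi$, and the nonzero derivatives of type $(2,1)$ of its potential are
$$\Phi_{ik\bar l}=\partial_k(g_x)_{i\bar l},\qquad\Phi_{i0\bar l}=\varphi\gamma_{i\bar l},\qquad\Phi_{00\bar0}=\varphi\varphi'.$$
Use $R_{a\bar bc\bar e}=-\Phi_{a\bar bc\bar e}+g^{p\bar q}\Phi_{ac\bar q}\Phi_{p\bar b\bar e}$ and pass to the normalized coordinate frame. Up to symmetries, the nonzero components are
\begin{equation}\label{curv}
\begin{aligned}
R_{i\bar jk\bar l}&=R^x_{i\bar jk\bar l}-\varphi(\gamma_{i\bar j}\gamma_{k\bar l}+\gamma_{i\bar l}\gamma_{k\bar j}),& R_{i\bar jk\bar0}&=-\sqrt\varphi\,\nabla^x_k\gamma_{i\bar j},\\
R_{i\bar j0\bar0}&=-\varphi'\gamma_{i\bar j}+\varphi(\gamma^2)_{i\bar j},& R_{0\bar00\bar0}&=-\varphi''.
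\end{aligned}
\end{equation}
Taking traces gives the formula familiar from the momentum construction \cite{HS}:
\begin{equation}\label{ode}
(\varphi Q)''=Q\,(k_x-k_{g_F}),\qquad k_x=-g_x^{i\bar j}\partial_i\bar\partial_j\log Q .
\end{equation}

\noindent\emph{Step 2: $\varphi$ is rational.} By Lemma \ref{L2}, $k_{g_F}$ is constant, so the right side of \eqref{ode} is rational in $x$. Thus $\varphi$ continues analytically along all paths in $\mathbb C$ that avoid a finite set. Every branch satisfies \eqref{ode} for every $z$.

Fix $x_0\in\mathbb C$ and put $\tau=x-x_0$. Choose $z$ where the nullity $\nu$ of $g_{x_0}$ is least. Near this $z$ we have $Q=\tau^\nu Q_1$ with $Q_1\ne0$ at $\tau=0$. Hence $Qk_x=-Qg_x^{i\bar j}\partial_i\bar\partial_j\log Q_1$ is holomorphic at $x_0$, and so is every branch of $\varphi Q$. It follows that $\varphi$ is single valued and meromorphic on $\mathbb C$. By \eqref{ode} it is rational.

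At a point $z$ where $\deg_xQ$ is largest, $k_x$ is bounded as $x\to\infty$. Therefore $\varphi=O(x^2)$.

\medskip\noindent\emph{Step 3: $\varphi$ has no poles.} Suppose $x_0$ is a pole of order $s\ge1$, and take $z,\nu$ as above. Then $\nu\ge s$. Order the coordinates so that the first $\nu$ diagonal entries of $g_x$ vanish at $x_0$. Complete contractions of \eqref{curv} are rational in $x$, so we may compute them near $x_0$, using complex square roots to normalize the frame.

The matrix $g_{x_0}$ has constant rank near $z$. Hence $\partial_k(g_x)_{i\bar l}=O(\tau)$ for $i,l\le\nu$. Each index $\le\nu$ contributes a factor $O(|\tau|^{-1/2})$ on normalizing, so in the normalized frame
$$\partial g_x=O(\tau^{-1}),\qquad\gamma=\tau^{-1}(I_\nu\oplus0)+O(1),\qquad R^x,\ \nabla^x\gamma=O(\tau^{-2}).$$
Since $\varphi\to\infty$, \eqref{curv} gives $R=\varphi\tau^{-2}(\mathcal R+o(1))$. The nonzero components of $\mathcal R$, with indices $\le\nu$, are
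$$\mathcal R_{i\bar jk\bar l}=-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj},\qquad\mathcal R_{i\bar j0\bar0}=(s+1)\delta_{ij},\qquad\mathcal R_{0\bar00\bar0}=-s(s+1).$$
This tensor does not involve the bundle, and we can finish with the numerical argument of \cite{Feng}. By Lemma \ref{L2}, the scalar curvature $(\nu-s)(s+1-\nu)$ of $\mathcal R$ vanishes, and so does
$$|\mathcal R|^2-4|\Ric\,\mathcal R|^2=2\nu(\nu+1)+4\nu(s+1)^2+s^2(s+1)^2-4\bigl(\nu+(s+1)^2\bigr)(\nu-s)^2 .$$
For $s=\nu$ this number is positive. For $s=\nu-1\ge1$ it equals $(\nu-1)\nu(\nu+1)(\nu+2)>0$. This is a contradiction.

Hence $\varphi=x+Ax^2$. Integrating gives $F=F_A$, and so $T\le T_A$.

\medskip\noindent\emph{Step 4: the radius.} The circle action splits $\mathcal H_m$ orthogonally into the spaces $\mathcal H_{m,k}$ of sections that are homogeneous of degree $k$ on the fibres. Compare homogeneous terms in $e^{mF}\epsilon_{mg_F}$. We find that $\epsilon_{mg_F}=c_m$ if and only if orthonormal bases of the $\mathcal H_{m,k}$ satisfy
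\begin{equation}\label{four}
\sum_j|s_j|^2_{h_0^m}=c_mb_{m,k}\,\rho^k\quad(k\ge0),\qquad b_{m,k}=\frac1{k!}\prod_{i=0}^{k-1}(m+iA).
\end{equation}
In particular $b_{m,k}\ge0$. If $A<0$, this makes $m/A$ an integer for all large $m$, so $\mu=-1/A$ is an integer.

Fix $v_0\in M$ with $\rho(v_0)>0$. Let $l\ge m_0$ and $b_{l,k}>0$. By \eqref{four} and the Cauchy--Schwarz inequality, there is $s\in\mathcal H_{l,k}$ with $|s|^2_{h_0^l}\le\rho^k$ and equality at $v_0$. Let $s_0$ be such a section for $(l,k)=(m_0,0)$. Bounding $ss_0$ at $v_0$ by \eqref{four} gives
$$1\le c_{l+m_0}\,b_{l+m_0,k}\,\|s_0\|^2\sup_{\rho<T}\rho^ke^{-lF(\rho)} .$$
Suppose $T<T_A$. If $A\ge0$, fix $l$ and let $k\to\infty$. Taking $k$-th roots gives $1\le AT$, which is false. If $A<0$, take $k=\mu l$. The right side is then at most a polynomial in $l$ times $(T/(\mu+T))^{\mu l}$, which tends to $0$. So $T=T_A$. \qed

\section{Proof of Theorem \ref{T2}}

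\emph{Step 1: local conditions.} Assume that $(L,h_F)$ is regular, and put $\lambda(v)=h(\Lambda v,v)/h(v,v)$. The Chern connection splits the tangent bundle of $\mathbb P(E)$, and in this splitting $g_x=(1+\lambda x)g_0\oplus xg_{FS}$. So $Q=x^{r-1}(1+\lambda x)^dQ_0(z)$.

Where $\lambda\ne0$, the function $(\varphi Q)''/Q$ has at most a double pole at $x=-1/\lambda$. The only term of $k_x$ with a triple pole is $d\,x^2|\partial_H\lambda|^2(1+\lambda x)^{-3}$, where $\partial_H$ is the horizontal derivative. By \eqref{ode}, $\partial_H\lambda=0$ where $\lambda\neq0$, hence everywhere. Thus $\Lambda$ is parallel.

Whenever $\Lambda$ is parallel, with eigenvalues $\lambda_j$, its eigenbundles are projectively flat. So locally
$$\rho=\sum\rho_j,\qquad\rho_j=e^{\lambda_j\phi}|w_j|^2,\qquad\omega_0=dd^c\phi .$$
Put $x_j=\rho_j/(1-A\rho)$, $y=\sum\lambda_jx_j$, $\ell=1+y$ and $H_{ij}=x_i\delta_{ij}+Ax_ix_j$. The horizontal part of $g_F$ is $\ell g_0$. Its vertical part, in the coordinates $\log w_j$, is $H$. Positivity of $\ell$ means $\lambda_j\ge\min(A,0)$ for all $j$.

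On torus invariant functions $\triangle=\ell^{-1}\triangle_{g_0}+\ell^{-d}\sum\partial_{x_i}\ell^dH_{ij}\partial_{x_j}$. Applying this to $\log(\ell^d\det H\det g_0)$ gives $k_{g_F}=\ell^{-1}k_{g_0}-\ell^{-d}\sum\partial_{x_i}\partial_{x_j}(\ell^dH_{ij})$, that is,
$$k_{g_F}=\frac{k_{g_0}-2d(\tr\Lambda+(r+1)Ay)}{\ell}-\frac{d(d-1)(\sum\lambda_j^2x_j+Ay^2)}{\ell^2}-r(r+1)A .$$
In the regular case this has no pole along $\ell=0$. Hence
\begin{equation}\label{loc}
\Lambda^2=A\Lambda\quad(d>1),\qquad \tfrac12k_{g_0}=\tr\Lambda-nA\quad(d=1).
\end{equation}

\noindent\emph{Step 2: fibre integrals.} Assume now only condition (i). Let $m>nA$, and let $\mathbf k$ be a multi-index of length $k$ with $b_{m,k}>0$. After integrating out the angles,
$$dV=\ell^d(1-A\rho)^{-r-1}d\rho_1\cdots d\rho_r\;\omega_0^d/d! .$$
Dirichlet's integral gives
$$\int\rho_1^{k_1}\cdots\rho_r^{k_r}e^{-mF_A}(1-A\rho)^{-r-1}d\rho_1\cdots d\rho_r=\frac{\mathbf k!}{\prod_{i=-r}^{k-1}(m+iA)} .$$
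Let $\langle\cdot\rangle$ denote the mean for this density. Replacing $(m,\mathbf k)$ by $(m-|\mathbf j|A,\mathbf k+\mathbf j)$ gives, with rising factorials,
$$\langle x^{\mathbf j}\rangle=\prod_a(k_a+1)_{j_a}\Big/\prod_{i=r+1}^{r+|\mathbf j|}(m-iA).$$
It follows that
$$\langle\ell^d\rangle=P\Bigl(m+\sum\lambda_jk_j\Bigr)\Big/\prod_{i=r+1}^n(m-iA).$$
For $d=1$ this is immediate. For $d>1$ we have $\lambda_j\in\{0,A\}$, and it is the Chu--Vandermonde identity.

Give $S^kE^*$ the metric whose orthonormal bases satisfy $\sum|\sigma_j(v)|^2=\rho^k$. On sections of the eigenbundle where $m+\Lambda_k=\alpha$, the squared norm over $M$ is then the squared norm over $M_0$ times
$$P(\alpha)\Big/\Bigl(b_{m,k}\prod_{i=1}^n(m-iA)\Bigr).$$
These eigenbundles are holomorphic, and orthogonal for both norms. A Hermitian polynomial determines its coefficient matrix, so \eqref{four} is equivalent to
\begin{equation}\label{crit}
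\mathcal B_{m,k}=C_mP(m+\Lambda_k),\qquad C_m=c_m\Big/\prod_{i=1}^n(m-iA).
\end{equation}
For $A\ge0$ all $b_{m,k}$ are positive, and (I) follows.

\medskip\noindent\emph{Step 3: the case $A=-1/\mu$.} Let first $d=1$. By \eqref{loc},
$$a:=\tfrac12k_{g_0}=\sum(\lambda_j-A)-A\ge|A| ,$$
so we may take $\phi=a^{-1}\log(1+|z|^2)$. By Lemma \ref{L1}, $e^{m(\phi+F)}$ is a sum of squared moduli of holomorphic functions. Hence $(1+|z|^2)^{m/a}$ and $(1+|z|^2)^{(m+\lambda_j)/a}$ have nonnegative Taylor coefficients, which forces $\lambda_j/a\in\mathbb Z$. We have $-a\le A\le\lambda_j<a$, and some $\lambda_j$ is nonzero. Thus $a=-A$, and so $\Lambda=AI$. This proves $\Lambda^2=A\Lambda$ in all dimensions, and the product formula for $P$ now holds for $d=1$ as well.

Let $M_0$ be compact. By \eqref{crit} with $k=0$ it is regular, so it is simply connected by Theorem \ref{T3}. The $A$-eigenbundle of $\Lambda$ is therefore a sum of copies of a Hermitian line bundle $N$ with $N^\mu\cong L_0$. Take $k=\mu m-j$ in \eqref{crit}. The Bergman function of $N^j$ is then the constant $C_mP(j/\mu)$. Comparing with $j=0$ gives
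$$h^0(N^j)=\prod_{i=1}^d\frac{j+r_0+i}{r_0+i}\qquad(j\ge0).$$
The degree $d!/\prod(r_0+i)$ of $N$ is an integer, so $r_0=0$ and $h^0(N)=d+1$. As the Bergman function of $N$ is constant, its sections give a local isometry from $(M_0,g_0/\mu)$ to $\CP^d$. This is a covering, hence an isomorphism. Finally $\phi+F=\mu\log(1+|z|^2+|w|^2/\mu)$, which proves (II). \qed

\section{Proof of Theorem \ref{T3}}

\emph{Step 1: $D_p$ is proper.} We use the monotonicity argument for minimal submanifolds. For $q\in M$ let $u=(1-e^{-m_0D_q})/m_0$. By \eqref{dist}, $\sqrt u$ is $1$-Lipschitz, so $|\nabla u|\le2\sqrt u$. Where $u$ is small,
$$\triangle u=e^{-m_0D_q}\bigl(n-m_0|\partial D_q|^2\bigr)\ge n-Cu,$$
with $C$ independent of $q$.

Let $v(t)$ be the volume of the geodesic ball of radius $t$ about $q$, which is relatively compact by completeness. The Riemannian Laplacian is $4\triangle$, so the divergence theorem gives $4(n-Ct^2)v\le2tv'$ for almost all small $t$. Hence $v(t)\ge e^{-Ct^2}t^{2n}/n!$ for small $t$, uniformly in $q$. The function $e^{-m_0D_p}$ is Lipschitz and integrable, so it tends to $0$ at infinity. Thus the sublevel sets of $D_p$ are compact.

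\medskip\noindent\emph{Step 2: a mean value property.} For $q\in M$ put $f=e_q/e_p$. It is holomorphic on $U_p$, and $|f|^2=e^{D_p-D_q}$. Since $|e_q|\le1$, the section $e_q^ke_p^{m-k}$ lies in $\mathcal H_m$ for $m\ge k+m_0$. By \eqref{rep},
$$\int\bigl(f^k-f(p)^k\bigr)e^{-mD_p}dV=0\qquad(m\ge k+m_0).$$
Weierstrass approximation in the variable $e^{-D_p}$ then gives
\begin{equation}\label{mv}
\int f^k\,\chi(D_p)\,dV=f(p)^k\int\chi(D_p)\,dV
\end{equation}
for every $k\geq0$ and every continuous $\chi$ with compact support in $[0,\infty)$.

\medskip\noindent\emph{Step 3: critical points.} Suppose that $q\in U_p$ is a critical point of $D_p$ with $D_p(q)>0$. Put $W=fe^{-D_p/2}$, so that $|W|=e^{-D_q/2}$. Choose the phase of $e_q$ so that $W(q)=1$. Take a smooth compactly supported $\chi_0$ with $\chi_0(D_p(q))=1$, and use $\chi(t)=\chi_0(t)e^{-kt/2}$ in \eqref{mv}. This gives
\begin{equation}\label{small}
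\int W^k\chi_0(D_p)\,dV=O\bigl(e^{-kD_p(q)/2}\bigr)\qquad(k\to\infty).
\end{equation}

The integral concentrates at the points $q'$ with $D_q(q')=0$. At such a point equality holds in the Cauchy--Schwarz inequality, so $K(\cdot,q')$ is a multiple of $K(\cdot,q)$. Hence $D_{q'}=D_q$ and $W(q')=1$. These points are isolated, so they are finite in number by Step 1. Near $q'$,
$$W=\exp\bigl(-\tfrac12D_{q'}+\sqrt{-1}\,\mathrm{Im}\,\psi\bigr),\qquad\psi=\log\frac f{f(q')},\qquad\partial\psi(q')=\partial D_p(q').$$
Rescale normal coordinates at $q'$ by $\sqrt k$. If $\partial\psi(q')\ne0$, the contribution of $q'$ is $o(k^{-n})$ by the Riemann--Lebesgue lemma. Otherwise a unitary change of coordinates gives $\psi=\sum\alpha_jz_j^2+O(|z|^3)$ with $\alpha_j\ge0$. By dominated convergence the contribution is then
$$k^{-n}\Bigl(\prod_{j=1}^n\frac2{\sqrt{1+4\alpha_j^2}}+o(1)\Bigr).$$
These leading terms are positive, and $q'=q$ gives one of them. This contradicts \eqref{small}.

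So the critical points of the exhaustion $D_p$ are its finitely many zeros, and these are nondegenerate minima. By Morse theory, $U_p$ is diffeomorphic to a disjoint union of open balls, one for each zero. But $U_p$ is connected, being the complement of a proper analytic subset. Hence $p$ is the only zero and $U_p$ is diffeomorphic to $\mathbb R^{2n}$. It is Stein because $D_p$ is strictly plurisubharmonic. Finally $\pi_1(U_p)\to\pi_1(M)$ is onto, so $M$ is simply connected. \qed

\section{Proof of Theorem \ref{T4}}

Here an exact integral formula makes a gradient map birational. The same principle appears, for Fourier transforms, in Etingof--Kazhdan--Polishchuk \cite{EKP}.

\medskip\noindent(I) As $L$ is ample, $X=\{K\ne0\}\subset M\times\bar M$ and all $U_p$ are affine varieties. Let $Z\to M$ be the algebraic bundle of splittings of $J^1L\to L$. It is an affine bundle modelled on $T^*M$. The $1$-jet of $e_y$ at $x$ defines a morphism
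$$\Psi:X\to Z,\qquad\Psi(x,y)=\bigl(x,\partial_x\log K(x,y)\bigr).$$
Its Jacobian $J(x,y)=\det(\partial_x\partial_{\bar y}\log K)$ is nonzero on the diagonal. Moreover
$$\Psi(x,x)-\Psi(x,y)=\partial D_y(x).$$
By Theorem \ref{T3}, the fibre of $\Psi$ through each point of the diagonal is a single point. The diagonal is totally real of maximal dimension, hence Zariski dense. So $\Psi$ has degree one. By Zariski's main theorem it is an open immersion on $\{J\ne0\}$.

The complex conjugate of $\Psi(p,\cdot)$ is $\beta_p=\partial_{\bar y}\log K(\cdot,y)|_{y=p}$. Up to an affine map, these are the Bochner coordinates at $p$. As $J(p,p)\ne0$, the map $\beta_p$ is birational.

\medskip\noindent(II) By Lemma \ref{L2} the Ricci form is harmonic, so $g$ is Einstein if $b_2=1$. Suppose $\Ric_g=cg$. Polarization gives
$$|J(x,y)|^2=J(x,x)J(y,y)\,e^{cD_y(x)}$$
near the diagonal, and hence on all of $X$ by analyticity. So $J$ has no zeros, and $\beta_p$ embeds $U_p$ as an affine open subset of $\mathbb C^n$. Its complement is empty or a hypersurface. It is empty because $U_p$ is simply connected.

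Thus $\Psi$ is an isomorphism and $Z$ is affine. Now $Z$ is the canonical extension of $M$ for the class $c_1(L)$, and a projective manifold with an affine canonical extension has big tangent bundle \cite[Corollary 4.4]{GW}. Since $M$ is rational, its canonical bundle is not nef, so $c>0$.

\medskip\noindent(III) The scalar curvature is constant. By the Matsushima--Lichnerowicz theorem, $\mathrm{Aut}^0(M)$ is the complexification of the connected isometry group. So it suffices to show that $M$ is a rational homogeneous variety. A Fano threefold with an affine canonical extension is rational homogeneous by H\"oring--Peternell \cite{HP}, and this settles $n=3$.

Let $n=2$ and $b=b_2(M)$. We show that $b\le2$. Then $M$ is $\CP^2$ or a Hirzebruch surface, and the only Hirzebruch surface with reductive automorphism group is $\CP^1\times\CP^1$.

Put $Y_x=M\setminus U_x$. Since $U_x$ is a cell, $H^2(M)\cong H^2(Y_x)$. Therefore
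\begin{equation}\label{basis}
\text{for every $x\in M$, the components of $Y_x$ form a basis of $H_2(M,\mathbb Q)$.}
\end{equation}
Let $y$ be a holomorphic coordinate on a small ball of $\bar M$ about a general point $p$. There $K=\prod_{j=1}^b\sigma_j(x,y)^{\mu_j}$, where each curve $C_j(y)=\{\sigma_j(\cdot,y)=0\}$ is irreducible and stays in one linear system. No point $x$ lies on $C_j(y)$ for all $y$, because $K(x,\cdot)\not\equiv0$. So the map $y\mapsto C_j(y)$ has rank one or two, and we call this the rank of $C_j$. In particular $C_j^2\ge0$. By \eqref{basis} and the Hodge index theorem, any two of the curves meet.

Resolve $\beta_p$ to a birational morphism $\widetilde M\to\CP^2$. Exactly one curve of $\widetilde M$ maps onto the line at infinity $\ell_\infty$, and it does so with degree one. The polar part of $\beta_p$ along $C_j$ is $\mu_j\partial_y\sigma_j/\sigma_j$. So a curve of rank two maps onto $\ell_\infty$, and there is at most one such curve. A curve of rank one depends on a single parameter $t_j(y)$, and it is contracted to the point $[dt_j]\in\ell_\infty$. We may assume that two curves $C_1,C_2$ have rank one, since otherwise $b\le2$.

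\smallskip
(a) \emph{The differentials $dt_1,dt_2$ are independent.} Otherwise we may take $t_1=t_2$. The level curve $\{t_1=t\}$ lies in $Y_x$ for every $x\in C_1(t)\cup C_2(t)$, so it lies in an irreducible algebraic curve $\Gamma_t$. There are uncountably many such curves, so two distinct ones $\Gamma_t,\Gamma_{t'}$ are homologous. Both lie in $Y_x$ for $x\in C_1(t)\cap C_2(t')$. This contradicts \eqref{basis}.

\smallskip
(b) \emph{Any point $q(y)\in C_1(y)\cap C_2(y)$ depends locally biholomorphically on $y$.} With $t_1$ fixed, $q$ is not constant, since no point lies on all the curves $C_2(t_2)$. So $q$ sweeps out an open part of $C_1(t_1)$, and this curve moves with $t_1$. Thus $q$ has generic rank two.

\smallskip
(c) \emph{Every exceptional curve over $q(p)$ maps into $\ell_\infty$.} As $p$ is general, the resolution can be made in a family. Take arcs $x(s,y)$ transverse to the exceptional curve at a general point, with $x(0,y)=q(y)$. Then $K(x(s,y),y)$ is $s^\nu$ times a unit, where $\nu\ge1$. Put $\xi=\partial_x\log K$. Differentiating in $s$ and in $y$ gives
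$$\xi\cdot\partial_sx=\nu/s+O(1),\qquad\xi\cdot\partial_yx+\beta_p=O(1).$$
The first equation makes $\xi$ unbounded as $s\to0$. By (b), the second then makes $\beta_p$ unbounded.

\smallskip
The fibre of $\widetilde M$ over $q(p)$ is connected, and its image contains the two distinct points $[dt_1]$ and $[dt_2]$. By (c), one of its curves maps onto $\ell_\infty$. Such a curve is unique, so no $C_j$ has rank two. The same argument applies to every pair of the $C_j$, so all of them pass through $q$.

By (b), near $(q(p),p)$ each $\sigma_j$ is a unit times $u_j(x)-t_j(y)$, where $t_j=u_j\circ q$. By (a), the linear forms $l_j=du_j$ at $q(p)$ are pairwise independent. Blow up $q(p)$. Up to a linear isomorphism, the exceptional line maps to $\ell_\infty$ by
$$[v]\longmapsto\Bigl[\sum_j\mu_j\,l_j\prod_{i\ne j}l_i(v)\Bigr].$$
This covector is nonzero when some $l_j(v)=0$. It is also nonzero otherwise, as its value on $v$ is $\sum_j\mu_j\prod_i l_i(v)$. So the map has degree $b-1$, and $b=2$. \qed

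\section{Proof of Corollary \ref{C}}

Suppose that $(L,h_F)$ is regular. Theorem \ref{T1} and \eqref{loc} show that $k_{g_0}$ is constant and give (iii). By \eqref{crit} with $k=0$, the base is regular, so it is simply connected by Theorem \ref{T3}. The projectively flat eigenbundles of $\Lambda$ therefore split, which is (ii). Condition (iv) was obtained in Steps 1 and 3 of Section 4.

Conversely, assume (i)--(iv). On the sphere, the plane and the disc, a line bundle of curvature $\alpha\omega_0$ has Bergman function $\alpha+\frac12k_{g_0}=P(\alpha)$ for large $\alpha$. So for $A\ge0$, Theorem \ref{T2} applies with $C_m=1$. For $A<0$, $M$ is $\CP^{r+1}\setminus\CP^{r-1}$ with an integral multiple of the Fubini--Study metric. It is regular because holomorphic sections extend across $\CP^{r-1}$. \qed

\begin{Remark}\label{Ex}\rm
View $\CP^d$ as the space of hyperplanes of $\mathbb C^{d+1}$, and let $E$ be the tautological bundle of rank $d$. Take $L_0=\mathcal O(1)$, $F=\rho$ and $T=\infty$. The horizontal eigenvalues of $\gamma$ are $1,0,\dots,0$, so \eqref{Lam} fails for $d>1$.

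The factor $\ell^d$ of Section 4 is now $1+\rho$. Hence squared norms over $M$ are those over $\CP^d$ times $(m+k+d)/(m^{d+1}b_{m,k})$. The bundle $L_0^m\otimes S^kE^*$ is homogeneous and irreducible, and its sections have highest weight $(m+k,m,\dots,m,0)$. Weyl's dimension formula gives
$$\mathcal B_{m,k}=(m+k+d)\prod_{j=1}^{d-1}(m+j).$$
By \eqref{four}, $\epsilon_{mg_F}=m^{d+1}\prod_{j=1}^{d-1}(m+j)$, so the quantization is regular. For $d=1$ this is the Simanca metric, treated in \cite{CL,Feng}.
\end{Remark}

\end{document}
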